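# A short proof of the Kubota–Takeishi theorem on Bost–Connes C*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubota and Takeishi proved that the Bost–Connes C*-algebra of a number field determines the underlying semigroup action. They showed that the ordered K-groups of its composition factors, with their boundary maps, already suffice. We give a short proof of their full theorem from textbook facts. It uses no primitive ideal space and no uniqueness theorem for states on $\mathrm K_0$. The same method shows that the order on the K-groups is unnecessary.

## 1. Introduction

### The theorem

Let $K$ be a number field. Write $P$ for its set of finite primes, $J$ for its group of fractional ideals, and $I\subset J$ for the monoid of integral ideals. Put $\hat{\mathcal O}=\prod_{p\in P}\mathcal O_p$ and $G=\operatorname{Gal}(K^{\rm ab}/K)$, and let $\operatorname{rec}:\mathbb A_f^*\to G$ be the Artin map. We add subscripts $K,L$ when comparing two fields. The letters $F,S,T$ always denote finite sets of primes.

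The finite ideles act on $\mathbb A_f\times G$ by $a(b,\gamma)=(ab,\operatorname{rec}(a)^{-1}\gamma)$. Hence $J$ acts on $X=(\mathbb A_f\times G)/\hat{\mathcal O}^*$, and $I$ acts on the compact open subset
$$Y=(\hat{\mathcal O}\times G)/\hat{\mathcal O}^*.$$
The *Bost–Connes groupoid* $\mathcal G$ is the restriction of $X\rtimes J$ to $Y$. The *Bost–Connes algebra* $A=C_r^*(\mathcal G)$ is generated by $C(Y)$ and commuting isometries $s_p$, $p\in P$. Its time evolution fixes $C(Y)$ and multiplies $s_p$ by $(\mathrm Np)^{it}$, where $\mathrm N$ is the absolute norm.

For $y=[b,\gamma]\in Y$ put
$$v_p(y)=v_p(b_p)\in\mathbb N\cup\{\infty\},\qquad Z(y)=\{p:b_p=0\}.$$
Give $2^P$ the topology with basis $U_F=\{C:C\cap F=\emptyset\}$. Then $Z:Y\to2^P$ is continuous, surjective and constant on orbits. This makes $A$ a C*-algebra over $2^P$. A locally closed set $\Omega\subset2^P$ corresponds to the subquotient $A(\Omega)=C_r^*(\mathcal G|_{Z^{-1}(\Omega)})$. For open $U$, the algebra $A(U)$ is the ideal generated by $C_0(Z^{-1}(U))$.

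Put $B^F=A(\{P\setminus F\})$. For $p\notin F$, the set $\{P\setminus F,\ P\setminus(F\cup p)\}$ gives an extension
$$0\to B^{F\cup p}\to E^{F,p}\to B^F\to0 .$$
We denote its boundary map by $\partial_p:\mathrm K_*(B^F)\to\mathrm K_{*+1}(B^{F\cup p})$.

**Theorem A** (Kubota–Takeishi [KT, Theorem 1.1]). *For number fields $K$ and $L$ the following are equivalent.*

1. *The actions $I_K\curvearrowright Y_K$ and $I_L\curvearrowright Y_L$ are conjugate.*
2. *The groupoids $\mathcal G_K$ and $\mathcal G_L$ are isomorphic.*
3. *$A_K$ and $A_L$ are $\mathbb R$-equivariantly isomorphic.*
4. *$A_K$ and $A_L$ are isomorphic.*
5. *For some identification $P_K=P_L=P$, there is an ordered $\mathrm{KK}(2^P)$-equivalence between $A_K$ and $A_L$.*
6. *For some identification $P_K=P_L=P$, there are ordered isomorphisms $\varphi^F:\mathrm K_*(B_K^F)\to\mathrm K_*(B_L^F)$ with $\varphi^{F\cup p}\partial_p=\partial_p\varphi^F$ for all $F$ and all $p\notin F$.*

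Here "ordered" means that the positive cones in $\mathrm K_0$ correspond. In (5) this is required for all the subquotients $A(\Omega)$. By [CLMS] and [CdSLMS], condition (1) is equivalent to $K\cong L$. We do not use that result.

### Previous work

Takeishi showed that $A_K$ determines the narrow class number [T1] and the zeta function [T2]. The only proof of Theorem A that I know is the one in [KT]. It has four main parts.

- **(a)** The structure over $2^P$ is recovered from the analysis of the primitive and second maximal primitive ideals in [T2].
- **(b)** The canonical maps $\mathrm K_*(C^*(J^F))\to\mathrm K_*(B^F)$ are recovered from the invariant, where $J^F$ is the group of ideals prime to $F$ [KT, §4]. This uses the uniqueness of positive functionals on $\mathrm K_0$, their normalization by the narrow class number, and a diagram chase.
- **(c)** Profinite completions of the groups $J^F$ are recovered from these maps [KT, §3]. Xin Li's appendix to [KT] gives a shorter argument for this part, and takes the maps in (b) as its input.
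- **(d)** The space $Y$ is reassembled from its strata by a projective limit [KT, §2.2].

The later work of Bruce and Takeishi [BT] on related algebras follows this scheme and invokes (c).

### What is new

The main simplification is that **part (b) is unnecessary**. Proposition 7 describes the characters of the relevant Galois groups directly in terms of boundary maps. An isomorphism of invariants can only rescale the coordinates in this description. If the Galois group is generated redundantly, the scale factors are forced to be $\pm1$.

Part (a) is replaced by the observation that the ideals $A(U)$ are exactly the ideals generated by projections. Part (d) is replaced by a density argument.

The order on $\mathrm K_0$ is now used only to determine signs. A short supplement, which is not needed for Theorem A, gives the following strengthening. To my knowledge it is new.

**Theorem B.** *Theorem A remains true if the word "ordered" is deleted from (5) and (6).*

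Several ingredients have earlier sources, though all are proved here. The K-theory computation in Lemma 6 is in [KT]. The idea of using the next-to-top exterior power together with Pontryagin duality comes from Li's appendix. The resulting subgroup of $\mathbb Q^m$ is also the odometer invariant of [GPS]. Orbit closures were studied in [LR, T1, T2]. The density of $I$ in $Y$ and the automatic preservation of norms appear in [CLMS]. Working with gauge-invariant ideals in place of primitive ideals is familiar from graph algebras; see for example [ERRS].

## 2. Standard facts

Fix a uniformizer $\pi_p$ for each $p$ and view it as an idele. For $C\subset P$ put $R(C)=\operatorname{rec}(\prod_{p\in C}\mathcal O_p^*)$. By compactness, $R$ commutes with downward directed intersections. Let $\langle C\rangle\subset J$ be the subgroup generated by $C$. Put
$$J^F=\langle P\setminus F\rangle,\qquad G^F=G/R(P\setminus F).$$
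Let $\sigma:J^F\to G^F$ be the homomorphism sending $p$ to its Frobenius element, the class of $\operatorname{rec}(\pi_p)$.

We use four facts from number theory. See [N] for the first three.

- **(N1)** For every $T$, the elements $\operatorname{rec}(\pi_q)$ with $q\notin T$ are dense in $G$ (Chebotarev).
- **(N2)** The group $G^\emptyset$, which is the narrow class group, is finite.
- **(N3)** If $p$ lies over $\ell$, then $\mathcal O_p^*\cong\mathbb Z/(\mathrm Np-1)\times(\text{a finite $\ell$-group})\times\mathbb Z_\ell^d$ with $d\ge1$.
- **(N4)** The map $\operatorname{rec}$ is injective on $\mathcal O_p^*$. Indeed, by Grunwald–Wang [AT, Chapter X], every finite-order character of $K_p^*$ is the local component of a character of $G$.

From K-theory [B] we use continuity, invariance under passing to full corners, naturality of boundary maps, and the following three facts.

- **(K1)** For a countable free abelian group $\Gamma$ we have $\mathrm K_*(C^*(\Gamma))=\bigwedge\Gamma$, naturally in $\Gamma$.
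- **(K2)** The Toeplitz algebra $\mathcal T$ is universal for one isometry. Tensor the extension $0\to\mathbb K\to\mathcal T\to C^*(p^{\mathbb Z})\to0$ with $C^*(\Gamma)$. The resulting boundary map is $x+p\wedge y\mapsto y$ for $x,y\in\bigwedge\Gamma$. This fixes our sign conventions for boundary maps, which do not affect (6).
- **(K3)** An isomorphism over $2^P$ gives an ordered $\mathrm{KK}(2^P)$-equivalence. Any $\mathrm{KK}(2^P)$-equivalence induces isomorphisms of the groups $\mathrm K_*(A(\Omega))$ that commute with boundary maps [MN].

Say that $S\subset P\setminus F$ *generates* $G^F$ if $\sigma(\langle S\rangle)$ is dense in $G^F$.

**Lemma 1.** *For all $F$ and $T$, some finite set $S$ disjoint from $F\cup T$ generates $G^F$.*

*Proof.* The ascending chain condition on closed subgroups holds for $\mathbb Z_\ell$ and for finite groups. It passes to quotients and extensions of compact abelian groups. By (N2), the image of $\prod_{p\in F}\mathcal O_p^*$ has finite index in $G^F$, so by (N3) the condition holds for $G^F$.

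Choose $S$ disjoint from $F\cup T$ so that $\overline{\sigma(\langle S\rangle)}$ is maximal. This subgroup contains $\sigma(q)$ for all $q\notin F\cup T$, so it equals $G^F$ by (N1). ∎

## 3. The space $Y$

Put $y_0=[1,1]\in Y$.

**Lemma 2.** *Every $\mathcal G$-invariant open subset of $Y$ has the form $Z^{-1}(U)$ with $U$ open. The set $I\cdot y_0$ is dense in $Y$.*

*Proof.* Let $W$ be an open neighbourhood of $y=[c,\delta]$. Its preimage in $\hat{\mathcal O}\times G$ contains an open box
$$\prod_{p\in T}W_p\times\prod_{p\notin T}\mathcal O_p\times W'$$
around $(c,\delta)$. Put $F=T\setminus Z(y)$. We claim that $W$ meets the orbit of every point $[b,\gamma]\in Z^{-1}(U_F)$.

For $p\in T$ choose $a_p\in K_p^*$ with $a_pb_p\in W_p$. This is possible because $b_p=0$ forces $c_p=0$. By (N1) there is $q\notin T$ such that the idele $a=\pi_q\prod_{p\in T}a_p$ satisfies $\operatorname{rec}(a)^{-1}\gamma\in W'$. Then $a(b,\gamma)$ lies in the box, which proves the claim.

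If $W$ is invariant, we obtain $y\in Z^{-1}(U_F)\subset W$. This gives the first assertion. The claim also shows that every nonempty open $W$ meets $J\cdot y_0\cap Y=I\cdot y_0$. ∎

Given an identification $P_K=P_L=P$, a *matching* is a family of isomorphisms of profinite groups
$$\Phi^F:G_K^F\to G_L^F\quad\text{with}\quad\Phi^F(\sigma_K(p))=\sigma_L(p)\quad\text{for all }F\text{ and all }p\notin F .$$

**Lemma 3.** *A matching gives a conjugacy $Y_K\to Y_L$ with respect to the identification $I_K=I_L=I$.*

*Proof.* For each field we define a map $\Theta_F$ from $Y$ to the one-point compactification $(\mathbb N^F\times G^F)^+$. If $b_p=0$ for some $p\in F$, put $\Theta_F[b,\gamma]=\infty$. Otherwise let $b_F$ be the idele equal to $b$ on $F$ and to $1$ elsewhere, and put
$$\Theta_F[b,\gamma]=\big((v_p(b_p))_{p\in F},\ \operatorname{rec}(b_F)\gamma \bmod R(P\setminus F)\big).$$
This is independent of the representative $(b,\gamma)$. The preimage of each $\{n\}\times G^F$ is a compact open set on which $\Theta_F$ is continuous. Hence $\Theta_F$ is continuous on $Y$.

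These maps separate points. Two points with the same images have the same valuations, so they can be written $[b,\gamma]$ and $[b,\gamma']$. Put $C=\{p:b_p=0\}$. Then $\gamma^{-1}\gamma'\in R(P\setminus F)$ for every $F$ disjoint from $C$, so $\gamma^{-1}\gamma'\in R(C)$. Units supported on $C$ fix $b$, so the two points are equal.

Thus $Y$ embeds as a compact subset of $\prod_F(\mathbb N^F\times G^F)^+$. By Lemma 2 it is the closure of $I\cdot y_0$ there. If $a\in I$ has prime-to-$F$ part $a^F$, then
$$\Theta_F(a\cdot y_0)=\big((v_p(a))_{p\in F},\ \sigma(a^F)^{-1}\big).$$
So the homeomorphism $\prod_F(\mathrm{id}\times\Phi^F)^+$ sends $a\cdot y_{0,K}$ to $a\cdot y_{0,L}$ for all $a\in I$. It therefore restricts to a homeomorphism $Y_K\to Y_L$. This homeomorphism is equivariant on a dense set, hence everywhere. ∎

The next lemma is needed in Theorem A only for condition (3).

**Lemma 4.** *If a matching exists, then $\mathrm N_Kp=\mathrm N_Lp$ for all $p$.*

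*Proof.* For $F\subset T$, the maps $\Phi^F$ and $\Phi^T$ are compatible with the quotient maps $G^T\to G^F$, since this holds on the dense set of Frobenius elements. In the limit we get an isomorphism $G_K\to G_L$ carrying $R_K(P\setminus F)$ onto $R_L(P\setminus F)$ for every $F$.

Intersecting over all $F\not\ni p$ and using (N4) gives $\mathcal O_{K,p}^*\cong\mathcal O_{L,p}^*$. By (N3), the residue characteristic $\ell$ is the only prime for which this group has an infinite Sylow subgroup, and $\mathrm Np-1$ is the order of its prime-to-$\ell$ part. ∎

## 4. Ideals generated by projections

Let $e_F=\prod_{p\in F}(1-s_ps_p^*)$. It is the indicator function of $\{y:v_p(y)=0\text{ for all }p\in F\}$. This set meets every orbit in $Z^{-1}(U_F)$, so $e_F$ generates the ideal $A(U_F)$.

**Proposition 5.** *The closed ideals of $A$ that are generated by projections are exactly the ideals $A(U)$. Consequently, every isomorphism $A_K\to A_L$ is an isomorphism over $2^P$ for some identification $P_K=P_L=P$.*

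*Proof.* Each $A(U)$ is generated by the projections $e_F$ with $U_F\subset U$.

Conversely, let $\mathfrak I$ be generated by projections. The compact group $\hat J=\mathbb T^P$ acts on $A$ by the dual action, with fixed-point algebra $C(Y)$. This group is path connected. So each projection is homotopic, and hence unitarily equivalent, to all its translates. Therefore $\mathfrak I$ is $\hat J$-invariant, and so it is the closed span of its eigenvectors.

Each such eigenvector $z$ lies in the ideal generated by $z^*z\in\mathfrak I\cap C(Y)$. Thus $\mathfrak I$ is generated by $\mathfrak I\cap C(Y)=C_0(W)$, where $W$ is an invariant open set. By Lemma 2, $\mathfrak I=A(U)$ for some open $U$.

Since $Z$ is surjective, $U\mapsto A(U)$ is an order embedding. So an isomorphism $A_K\to A_L$ induces an isomorphism between the lattices of open subsets of $2^{P_K}$ and $2^{P_L}$.

Now $U_F$ is the smallest open set containing the point $P\setminus F$. Hence the sets $U_F$ are exactly the nonempty open sets that are not unions of strictly smaller open sets. Among those different from $2^P$, the maximal ones are the sets $U_{\{p\}}$. The lattice isomorphism therefore matches these sets along a bijection $P_K\to P_L$. Every open set is a union of finite intersections of them, so the lattice isomorphism is induced by this bijection. ∎

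## 5. Characters from boundary maps

Call a subgroup $\Pi\subset J^F$ *open* if it is the preimage under $\sigma$ of an open subgroup of $G^F$. Since $\sigma$ has dense image, the groups $J^F/\Pi$ are exactly the finite continuous quotients of $G^F$. Put $V^F=\mathbb Q\otimes\bigwedge J^F$.

**Lemma 6.** *There are identifications*
$$\mathrm K_*(B^F)=\bigcup_{\Pi\text{ open}}\frac1{[J^F:\Pi]}\bigwedge\Pi\ \subset\ V^F$$
*under which $[e_F]=1$ and the $\mathbb Q$-linear extension of $\partial_p$ is given by*
$$\partial_p(x+p\wedge y)=y\qquad(x,y\in V^{F\cup p}).$$
*No negative rational multiple of $[e_F]$ lies in the positive cone.*

*Proof.* The projection $e_F$ is full in $B^F$. Its support in $Z^{-1}(\{P\setminus F\})$ consists of the points $[b,\gamma]$ where $b$ is $1$ on $F$ and $0$ elsewhere. Here $\gamma$ is determined modulo $R(P\setminus F)$. Hence
$$e_FB^Fe_F=C(G^F)\rtimes J^F .$$
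Haar measure gives a tracial state on this corner, which proves the last assertion. Let $\iota^F:C^*(J^F)\to e_FB^Fe_F$ be the canonical map, given on generators by $u_q\mapsto e_Fs_q$.

*The groups.* The corner is the inductive limit of the subalgebras $C_\Pi=C(J^F/\Pi)\rtimes J^F$. Fix an open $\Pi$ of index $n$, and let $1_\Pi$ be the indicator function of the trivial coset. The map $j(z)=1_\Pi\,\iota^F(z)$ identifies $C^*(\Pi)$ with a full corner of $C_\Pi$. So $j_*:\bigwedge\Pi\to\mathrm K_*(C_\Pi)$ is an isomorphism.

The restriction of $\iota^F$ to $C^*(\Pi)$ is the orthogonal sum of $n$ unitary conjugates of $j$, one for each coset. Therefore
$$\iota^F_*=n\,j_*\quad\text{on }\textstyle\bigwedge\Pi .$$
Thus $\iota^F_*$ is a rational isomorphism, and its inverse identifies the torsion-free group $\mathrm K_*(C_\Pi)$ with $\frac1n\bigwedge\Pi\subset V^F$. The inclusions among the algebras $C_\Pi$ commute with $\iota^F$, so they become inclusions of subgroups of $V^F$. Passing to the limit gives the formula for $\mathrm K_*(B^F)$.

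*The boundary maps.* In $e_FE^{F,p}e_F$, the elements $e_Fs_q$ with $q\notin F\cup p$ are commuting unitaries. They commute with the isometry $e_Fs_p$, whose defect projection is $e_{F\cup p}$. We obtain a homomorphism $\mathcal T\otimes C^*(J^{F\cup p})\to E^{F,p}$, which is a morphism of extensions. It induces $\iota^F$ on the quotient. On the corner of the ideal cut out by the defect projection, it is $\iota^{F\cup p}$. Naturality and (K2) give the formula for $\partial_p$. ∎

In particular, for $S\subset P\setminus F$ and $x\in V^F$,
$$\partial_qx=0\ \text{ for all }q\notin F\cup S\quad\Longleftrightarrow\quad x\in\mathbb Q\otimes\textstyle\bigwedge\langle S\rangle .\tag{$*$}$$

Now let $S=\{p_1,\dots,p_m\}\subset P\setminus F$ be nonempty. For $1\le j\le m$ put
$$T_j=(F\cup S)\setminus\{p_j\},\qquad D_j=(-1)^{j-1}\,\partial_{p_m}\cdots\widehat{\partial_{p_j}}\cdots\partial_{p_1},$$
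where the hat denotes omission. Define $H\subset\mathbb Q^m$ to be the set of all $f$ for which some $x\in\mathrm K_*(B^F)$ satisfies
$$\partial_qx=0\quad(q\notin F\cup S),\qquad D_jx=f_j\,[e_{T_j}]\quad(1\le j\le m).\tag{$**$}$$

**Proposition 7.** *Suppose that $S$ generates $G^F$. Then $f\in H$ if and only if $G^F$ has a continuous character $\psi$ with $\psi(\sigma(p_j))=e^{2\pi if_j}$ for all $j$. In particular, $f\mapsto\psi$ identifies $H/\mathbb Z^m$ with the Pontryagin dual of $G^F$.*

*Proof.* View $f$ as the homomorphism $\langle S\rangle\to\mathbb Q$ with $p_j\mapsto f_j$. Put
$$\omega=p_1\wedge\dots\wedge p_m,\qquad x_f=\sum_j(-1)^{j-1}f_j\;p_1\wedge\dots\wedge\widehat{p_j}\wedge\dots\wedge p_m .$$
Then $a\wedge x_f=f(a)\,\omega$ for all $a\in\langle S\rangle$.

The element $x_f\in V^F$ solves $(**)$. By $(*)$ and the formula for the boundary maps, it is the component of degree $m-1$ of every solution. By Lemma 6, $\mathrm K_*(B^F)$ contains the homogeneous components of each of its elements. Hence $f\in H$ if and only if $x_f\in\mathrm K_*(B^F)$.

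Let $\Pi$ be open of index $n$, and put $\Pi_S=\Pi\cap\langle S\rangle$. Since $S$ generates $G^F$, we have $\langle S\rangle/\Pi_S=J^F/\Pi$, and so $\bigwedge^m\Pi_S=n\mathbb Z\omega$. Also, $\Pi_S$ is a direct summand of $\Pi$, because $\Pi/\Pi_S$ embeds in the free abelian group $J^F/\langle S\rangle$. Finally, the wedge pairing $\Pi_S\times\bigwedge^{m-1}\Pi_S\to\bigwedge^m\Pi_S$ is perfect. Therefore
$$
\begin{aligned}
x_f\in\tfrac1n\textstyle\bigwedge\Pi
&\iff nx_f\in\textstyle\bigwedge^{m-1}\Pi_S\\
&\iff a\wedge nx_f\in n\mathbb Z\omega\ \text{ for all }a\in\Pi_S\\
&\iff f(\Pi_S)\subset\mathbb Z .
\end{aligned}
$$
The last condition says that $e^{2\pi if}$ descends to the finite quotient $J^F/\Pi$ of $G^F$. Every continuous character of $G^F$ factors through such a quotient, so taking the union over $\Pi$ finishes the proof. ∎

## 6. Proof of Theorem A

For $a,b\in I$, the fractional ideal $ab^{-1}$ moves $y$ to $y'$ exactly when $a\cdot y=b\cdot y'$. So the action of $I$ on $Y$ determines the groupoid $\mathcal G\subset Y\times J$. This gives (1)⇒(2). The implications (2)⇒(4) and (3)⇒(4) are trivial. Proposition 5 and (K3) give (4)⇒(5)⇒(6).

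It remains to show that (6) yields a matching. Lemma 3 then gives (1). By Lemma 4 the resulting isomorphism $A_K\to A_L$, which sends $s_p$ to $s_p$, is $\mathbb R$-equivariant. This gives (3).

Assume (6). For every $T$, the element $\varphi^T[e_T]$ is killed by all $\partial_q$ with $q\notin T$. By $(*)$ with $S=\emptyset$,
$$\varphi^T[e_T]=\lambda_T\,[e_T]\quad\text{for some }\lambda_T\in\mathbb Q^\times .$$

Fix $F$. By Lemma 1 there are disjoint finite sets $S',S''\subset P\setminus F$, each of which generates both $G_K^F$ and $G_L^F$. Let $S=\{p_1,\dots,p_m\}\subset P\setminus F$ be any finite set containing $S'\cup S''$. Then *every set $S\setminus\{p_j\}$ still generates both groups.*

Form $H_K,H_L\subset\mathbb Q^m$ as in §5. If $x$ satisfies $(**)$ for $(f_j)_j$, then $\varphi^Fx$ satisfies $(**)$ for $(\lambda_{T_j}f_j)_j$. The same applies to the inverse isomorphisms. Hence
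$$H_L=\operatorname{diag}(\lambda_{T_1},\dots,\lambda_{T_m})\,H_K .$$

A character that is trivial on $\sigma(p_k)$ for all $k\ne j$ is trivial. So by Proposition 7, both $H_K$ and $H_L$ meet the $j$-th coordinate axis in exactly $\mathbb Z$. It follows that $\lambda_{T_j}=\pm1$.

The diagonal matrix therefore induces an isomorphism $H_K/\mathbb Z^m\to H_L/\mathbb Z^m$. By Proposition 7 and Pontryagin duality, there is an isomorphism
$$\Phi^F_S:G_K^F\to G_L^F,\qquad \sigma_K(p_j)\mapsto\sigma_L(p_j)^{\lambda_{T_j}}\quad(1\le j\le m).\tag{$\dagger$}$$

We have not yet used the order. Since $\varphi^{T_j}$ is ordered, the last assertion of Lemma 6 gives $\lambda_{T_j}=1$. The map $\Phi_S^F$ is determined by its values on $\sigma_K(S')$, so it does not depend on $S$. Every $p\notin F$ belongs to some admissible $S$. Hence these maps form a matching. ∎

## 7. Proof of Theorem B

By (K3), the unordered version of (5) implies the unordered version of (6). It suffices to construct a matching from the latter. The isomorphisms $(\dagger)$ are still available, so only the signs need attention.

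*Making the signs independent of $S$.* Choose finite sets $Q_1\subset Q_2\subset\cdots$ with union $P$. For each $F$ and all large $n$, the construction of §6 applies to $S=Q_n\setminus F$. The sign attached to $p$ in $(\dagger)$ is then $\lambda_{Q_n\setminus\{p\}}$, which does not depend on $F$.

By a diagonal argument we may pass to a subsequence along which, for each $p$, this sign is eventually equal to a constant $\varepsilon(p)$. For fixed $F$, the maps $\Phi^F_{Q_n\setminus F}$ eventually agree on $\sigma_K(S')$, so they are eventually equal. We obtain isomorphisms
$$\Phi^F:G_K^F\to G_L^F,\qquad\Phi^F(\sigma_K(p))=\sigma_L(p)^{\varepsilon(p)}\quad(p\notin F).$$
The proof of Lemma 4 applies verbatim to this family, so $\mathrm N_Kp=\mathrm N_Lp$ for all $p$.

*The signs are all equal.* Fix a rational prime $\ell$. Let $F$ be the set of primes over $\ell$, which is the same for both fields because norms agree. For each field, the $\ell$-adic cyclotomic character is a continuous homomorphism $\kappa:G^F\to\mathbb Z_\ell^*$ with $\kappa(\sigma(p))=\mathrm Np$. Put $\kappa'=\kappa_L\circ\Phi^F$. Then
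$$\kappa'(\sigma_K(p))=(\mathrm Np)^{\varepsilon(p)}\qquad(p\notin F).$$
The union of the two closed subgroups $\{\kappa'=\kappa_K\}$ and $\{\kappa'=\kappa_K^{-1}\}$ contains every $\sigma_K(p)$. By (N1) it is all of $G_K^F$. A group is never the union of two proper subgroups, so $\kappa'=\kappa_K$ or $\kappa'=\kappa_K^{-1}$.

Since $\mathrm Np\ne(\mathrm Np)^{-1}$ in $\mathbb Z_\ell^*$, the function $\varepsilon$ is constant on the primes not over $\ell$. Using two values of $\ell$ shows that it is constant on $P$. If $\varepsilon=1$, the maps $\Phi^F$ form a matching. If $\varepsilon=-1$, they form a matching after composition with inversion. ∎
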